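\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\delta}

\title{Partner Flows and Cycle Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that bridgeless multigraphs have cycle double covers.
For every nowhere-zero $\F_2^3$-flow $f$ there is a second flow $g$ with
$f(e)\cdot g(e)=1$ on every edge. The $28$ possible values of $(f(e),g(e))$
encode the $28$ pairs of eight labels, and when all degrees are at most three,
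the edges carrying any one label form a union of disjoint cycles. These
assertions follow, in a few lines each, from a single identity on $\F_2^3$.
The identity replaces the vertex triangles, the gluing equations and the local
case analysis of the earlier proofs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The cycle double cover conjecture of Szekeres \cite{Szekeres1973} and Seymour
\cite{Seymour1979} asks whether a graph without bridges always has a family of
cycles that uses each edge twice. OpenAI answered the question affirmatively in
July 2026 \cite{OpenAI2026}, and Kintali posted a proof in the same month
\cite{Kintali2026}. The purpose of this paper is to give a simpler proof.

Our graphs are finite and undirected, and may have loops and parallel edges.
We denote by $\dd(v)$ the list of edges at a vertex $v$, in which a loop
appears twice; its length is the degree of $v$.

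\begin{definition}
Connected $2$-regular subgraphs are called \emph{cycles}; lengths one and two
are permitted. A list of cycles of $G$, possibly with repetitions, is a
\emph{cycle double cover} if each edge of $G$ lies in exactly two of its
entries.
\end{definition}

A \emph{bridge} is an edge that lies on no cycle, or equivalently one whose
deletion increases the number of components. A bridge cannot be covered even
once, and the conjecture is that nothing else goes wrong.

\begin{conjecture}[Cycle Double Cover Conjecture]
\label{conj:cdc}
If a graph has no bridge, then it has a cycle double cover.
\end{conjecture}

\subsection{Related work}

Before 2026 the conjecture had been verified for planar graphs, for
$3$-edge-colorable cubic graphs (see Jaeger's survey \cite{Jaeger1985} for
both), and for graphs without a Petersen minor \cite{AGZ1994}, among other
classes. Jaeger \cite{Jaeger1979} and Kilpatrick \cite{Kilpatrick1975} had
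shown that a bridgeless graph has a nowhere-zero $\F_2^3$-flow $f$.

OpenAI's idea \cite{OpenAI2026} was to lift each value $f(e)$ to a pair of
vectors with sum $f(e)$, to find these pairs by solving a linear system over
$\F_2$, and to prove the system solvable by duality. We keep this plan. Its
execution is essentially the same in \cite{OpenAI2026,Kintali2026} and in the
accounts of Geelen \cite{Geelen2026}, Oum \cite{Oum2026}, and Hu\v{s}ek and
\v{S}\'amal \cite{HusekSamal2026}, which include the simplest proofs known to
us. At each vertex of a cubic graph one builds a triangle of labels and
describes its sides by offsets. One introduces a translation for each vertex
and a twist for each edge, and derives equations saying that adjacent triangles
agree. A certificate of inconsistency is then examined at each vertex: a
computation attaches a bit to the vertex, a case distinction relates this bit
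to the support of the certificate, and a count over the support gives a
contradiction.

None of these steps occurs below. We solve a different system, which can be
written down without any choices or preparation:
\[
g\text{ is a flow},\qquad f(e)\cdot g(e)=1\quad\text{for every edge }e.
\]
Its solvability is proved by one summation, valid in graphs of arbitrary
degrees. In exchange we need one identity and one short lemma derived from it,
both of which concern eight vectors and no graph.

Some of our ingredients have precedents. Flows $h$ with $f(e)\cdot h(e)=0$
appear in the earlier proofs, in the role of certificates; they are the testers
of \cite{Kintali2026} and the annihilator flows of \cite{HusekSamal2026}.
Jaeger \cite{Jaeger1988} regarded a double cover as a flow with restricted
values. The correspondence between the pairs from an eight-element set and the
solutions of $a\cdot b=1$ in $\F_2^3\times\F_2^3$ is classical: it underlies
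the isomorphism $S_8\cong O_6^+(2)$ and goes back at least to Conwell
\cite{Conwell1910}. That isomorphism suggested the present proof, but we use no
facts about it.

\subsection{Proof strategy and roadmap}

There are four stages.
\begin{enumerate}
\item \emph{Standard reductions.}
Sections~\ref{sec:preliminaries} and~\ref{sec:reduction} restate the problem in
terms of two labels on each edge, and reduce it to maximum degree three.

\item \emph{One identity.}
Section~\ref{sec:flows} recalls the $8$-flow theorem and defines a map
$s\mapsto s^*$ on $\F_2^3$ such that $(s+t)\cdot(s^*+t^*)=1$ whenever
$s\neq t$.

\item \emph{The partner flow.}
Section~\ref{sec:partner} uses the identity to find the flow $g$.

\item \emph{Reading off the cycles.}
Section~\ref{sec:cycles} gives the edge $e$ the two labels $s,t$ determined by
$s+t=f(e)$ and $s^*+t^*=g(e)$. By the identity again, each label is seen an
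even number of times at each vertex.
\end{enumerate}

The new argument consists of Lemma~\ref{lem:identity} and
Sections~\ref{sec:partner} and~\ref{sec:cycles}. As in the earlier proofs, the
existence of $f$ is the only outside input. Appendix~\ref{app:flow} derives it
from elementary linear algebra, for readers who want a proof from first
principles.

\section{Preliminaries}
\label{sec:preliminaries}

Put $\Gamma=\F_2^3$, and call its eight elements \emph{labels}. We use the dot
product $a\cdot b=a_1b_1+a_2b_2+a_3b_3\in\F_2$. A set of edges is \emph{even}
if every vertex has even degree in it.

\begin{definition}
An \emph{even labeling} of a graph assigns a two-element set
$P_e\subseteq\Gamma$ to each edge $e$, in such a way that
$M_s=\{e:s\in P_e\}$ is even for every label $s$.
\end{definition}

\begin{lemma}[Even labelings give covers]
\label{lem:labeling}
A graph with an even labeling has a cycle double cover.
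\end{lemma}

\begin{proof}
A nonempty even set has no vertex of degree one, so it contains a cycle, and
removing the edges of that cycle leaves an even set. Hence each $M_s$ can be
partitioned into cycles. Every edge lies in exactly two of the sets $M_s$.
\end{proof}

\section{Reduction to subcubic graphs}
\label{sec:reduction}

A graph is \emph{subcubic} if all its degrees are at most three. The following
argument is well known.

\begin{proposition}[Subcubic reduction]
\label{prop:reduction}
If all bridgeless subcubic graphs have even labelings, then so do all
bridgeless graphs.
\end{proposition}

\begin{proof}
Let $G$ be bridgeless. Replace each vertex $v$ of degree $d\geq4$ by a cycle
$R_v$ of length $d$, and attach the $d$ edge-ends at $v$ to distinct vertices
of $R_v$. The resulting graph $H$ is subcubic. It is also bridgeless: the new
edges lie on the cycles $R_v$, and a cycle of $G$ becomes a cycle of $H$ when a
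path of $R_v$ is inserted at each replaced vertex $v$ that it visits.

Take an even labeling of $H$. For a label $s$, the degrees in $M_s$ of the
vertices of $R_v$ have an even sum, to which each edge of $R_v$ contributes
zero or two. So an even number of the original edge-ends at $v$ carry $s$.
The restriction to $E(G)$ is therefore an even labeling of $G$.
\end{proof}

\section{Three-bit flows and an identity}
\label{sec:flows}

\begin{definition}
A \emph{flow} on $G$ is a map $f\colon E(G)\to\Gamma$ with
$\sum_{e\in\dd(v)}f(e)=0$ at every vertex $v$. We call it \emph{nowhere-zero}
when $0$ is not among its values.
\end{definition}

\begin{theorem}[The $8$-flow theorem \cite{Jaeger1979,Kilpatrick1975}]
\label{thm:flow}
A graph without bridges has a nowhere-zero flow with values in $\Gamma$.
\end{theorem}

For a label $s=(s_1,s_2,s_3)$, define the label $s^*$ by
\[
s^*_i=s_i+s_{i+1}+s_{i+1}s_{i+2},
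\]
with indices read modulo three. Explicitly,
\[
\begin{array}{c|cccccccc}
s  &000&100&010&001&110&011&101&111\\
\hline
s^*&000&101&110&011&010&001&100&111
\end{array}
\]
The next lemma is the only property of this map that we use.

\begin{lemma}[The identity]
\label{lem:identity}
For all labels $s$ and $t$,
\begin{equation}
\label{eq:identity}
(s+t)\cdot(s^*+t^*)=
\begin{cases}
1,&s\neq t,\\
0,&s=t.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $d=s+t$. In the expansion of
$\sum_i(s_i+t_i)(s_{i+1}s_{i+2}+t_{i+1}t_{i+2})$, the monomials $s_1s_2s_3$ and
$t_1t_2t_3$ appear three times each, and the other six monomials of
$\prod_i(s_i+t_i)$ appear once each. This sum is therefore $d_1d_2d_3$, and
\[
(s+t)\cdot(s^*+t^*)=\sum_i d_i+\sum_i d_id_{i+1}+d_1d_2d_3
=1+(1+d_1)(1+d_2)(1+d_3).
\]
The last expression vanishes exactly when $d=0$.
\end{proof}

\section{Every nowhere-zero flow has a partner}
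\label{sec:partner}

\begin{theorem}[Partner flow]
\label{thm:partner}
For every nowhere-zero flow $f$ on a graph $G$, there is a flow $g$ on $G$ such
that $f(e)\cdot g(e)=1$ for all edges $e$.
\end{theorem}

\begin{proof}
The conditions on $g$ are linear equations over $\F_2$, three for each vertex
and one for each edge:
\[
\sum_{e\in\dd(v)}g(e)=0,\qquad\qquad f(e)\cdot g(e)=1.
\]
If there is no solution, then by Gaussian elimination some linear combination
of these equations reads $0=1$. Let $p_v\in\Gamma$ list the multipliers of the
three equations at $v$, and let $x_e\in\F_2$ be the multiplier of the equation
at $e$. The right sides give $\sum_e x_e=1$, and the cancellation of $g(e)$
gives
\[
p_u+p_v=x_ef(e)\qquad\text{for every edge }e=uv.
\]
It follows that $x_e=f(e)\cdot(p_u^*+p_v^*)$. Indeed, if $x_e=0$ then
$p_u=p_v$, and if $x_e=1$ then $p_u+p_v=f(e)\neq0$ and \eqref{eq:identity}
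applies. Since $f$ is a flow, we reach the contradiction
\[
1=\sum_e x_e=\sum_{e=uv}f(e)\cdot(p_u^*+p_v^*)
=\sum_v p_v^*\cdot\sum_{e\in\dd(v)}f(e)=0.\qedhere
\]
\end{proof}

We call such a flow $g$ a \emph{partner} of $f$.

\section{From partner flows to cycles}
\label{sec:cycles}

By a \emph{pair} we mean a two-element set of labels. The \emph{code} of the
pair $\{s,t\}$ is $(s+t,\,s^*+t^*)\in\Gamma\times\Gamma$.

\begin{lemma}[Decoding]
\label{lem:decoding}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If the codes of a list of at most three pairs add up to
zero, then each label lies in an even number of the listed pairs.
\item[\textup{(ii)}] Every $(a,b)\in\Gamma\times\Gamma$ with $a\cdot b=1$ is
the code of exactly one pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L$ list the members of the pairs, with repetitions. Its length is even
and at most six, and $\sum_{s\in L}s=\sum_{s\in L}s^*=0$. By
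\eqref{eq:identity}, the number of entries of $L$ different from a given label
$c$ is, modulo two,
\[
\sum_{s\in L}(s+c)\cdot(s^*+c^*)=\sum_{s\in L}s\cdot s^*.
\]
This does not depend on $c$, so all eight labels occur in $L$ with the same
parity. Some label does not occur at all, so that parity is even.

(ii) By (i), two pairs with the same code are equal. Thus there are
$\binom82=28$ distinct codes. By \eqref{eq:identity} they all satisfy
$a\cdot b=1$, an equation with exactly $7\cdot4=28$ solutions.
\end{proof}

\begin{theorem}[Flow-to-labeling theorem]
\label{thm:lifting}
A subcubic graph with a nowhere-zero flow has an even labeling.
\end{theorem}

\begin{proof}
Let $f$ be the flow, and let $g$ be a partner given by
Theorem~\ref{thm:partner}. By Lemma~\ref{lem:decoding}(ii), each edge $e$ has a
pair $P_e$ with code $(f(e),g(e))$. Since $f$ and $g$ are flows, the codes of
the at most three pairs $P_e$, $e\in\dd(v)$, add up to zero at every vertex
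$v$. By Lemma~\ref{lem:decoding}(i), $v$ has even degree in every $M_s$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Putting the stages together proves Conjecture~\ref{conj:cdc}, with the same
bound of eight even sets as in the earlier proofs.

\begin{theorem}[Cycle Double Cover Theorem]
\label{thm:cdc}
Let $G$ be a finite multigraph without bridges. Then $G$ has eight even edge
sets that together contain each edge exactly twice, and $G$ has a cycle double
cover.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:flow} and~\ref{thm:lifting}, every bridgeless subcubic
graph has an even labeling. By Proposition~\ref{prop:reduction}, so does $G$.
The eight sets are the $M_s$, and Lemma~\ref{lem:labeling} gives the cycles.
\end{proof}

We end with two comments on the identity, neither of which is needed above.
First, it has a compact form in the field $\F_8$. If the dot product is
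replaced by the pairing $\operatorname{Tr}(a^4b)$, one may take $s^*=s^3$: for
$s\neq t$ and $x=s/(s+t)$ we have $(s+t)^4(s^3+t^3)=x^2+x+1$, which has trace
one.

Second, it shows why the method needs flows with no more than three bits.
Suppose that \eqref{eq:identity} holds for some map on $\F_2^k$, where
$k\geq1$, and view both sides as matrices indexed by $s$ and $t$. The right
side is its own inverse over $\F_2$, so it has rank $2^k$. The left side equals
$s\cdot s^*+t\cdot t^*+s\cdot t^*+t\cdot s^*$, so it has rank at most $2k+2$.
Hence $k\leq3$, and $k=3$ is just what the $8$-flow theorem supplies.

\appendix
\section{A proof of the $8$-flow theorem}
\label{app:flow}

The reduction and the edge count below are those of the classical proof
\cite{Jaeger1979,Kilpatrick1975}. In place of matroid union or tree packing we
use the linear case of Rado's theorem \cite{Rado1942}, proved by the induction
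that Halmos and Vaughan \cite{HalmosVaughan1950} gave for Hall's theorem.

\begin{lemma}[Rado]
\label{lem:rado}
Let $(W_e)_{e\in E}$ be a finite family of subspaces of a finite-dimensional
vector space, and put $W_X=\sum_{e\in X}W_e$. If $\dim W_X\geq|X|$ for all
$X\subseteq E$, then there are linearly independent vectors $w_e\in W_e$, one
for each $e\in E$.
\end{lemma}

\begin{proof}
Use induction on $|E|$, the case $|E|\leq1$ being clear. Let $X$ be a nonempty
proper subset of $E$ with $\dim W_X=|X|$ if there is one, and otherwise any
one-element subset. By induction, choose independent $w_e\in W_e$ for $e\in X$,
and let $U$ be their span. Every nonempty $Y\subseteq E\setminus X$ satisfies
$\dim\bigl((W_Y+U)/U\bigr)\geq|Y|$. In the first case this holds because
$U=W_X$ and $\dim W_{X\cup Y}\geq|X|+|Y|$; in the second, because $\dim U=1$
and $\dim W_Y>|Y|$. By induction, the remaining vectors can be chosen
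independent modulo $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Use induction on the number of edges. We may assume that $G$ is connected.
Suppose that $G$ has an edge cut $\{e,e'\}$ of size two. The contraction $G/e$
is bridgeless, so it has a nowhere-zero flow $f$. Give $e$ the value that makes
the flow equation hold at one of its ends. It then holds at the other end too,
since the two equations add up to the equation at the contracted vertex.
Summing the equations over one side of the cut gives $f(e)=f(e')\neq0$, as
required.

We may now assume that at least three edges leave every nonempty proper set of
vertices. Let $Z$ be the $\F_2$-space of flows on $G$, and let $W_e$ be the
space of functionals $f\mapsto a\cdot f(e)$ on $Z$, where $a\in\Gamma$. Recall
that a graph with $n$ vertices, $m$ edges and $k$ components has a cycle space
of dimension $m-n+k$, and hence a flow space of dimension $3(m-n+k)$. For
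$X\subseteq E(G)$, the common kernel of the functionals in $W_X$ is the flow
space of $G-X$. So if $G-X$ has $k$ components, then
\[
\dim W_X=3|X|-3(k-1)\geq|X|.
\]
The inequality is clear for $k=1$. For $k\geq2$, at least three edges of $X$
leave each component, so $2|X|\geq3k$. Lemma~\ref{lem:rado} now gives
independent functionals $w_e\in W_e$. By their independence, some $f\in Z$ has
$w_e(f)=1$ for every $e$, and this flow is nowhere-zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ1994}
B.~Alspach, L.~Goddyn, and C.-Q.~Zhang,
Graphs with the circuit cover property,
\emph{Trans. Amer. Math. Soc.} 344 (1994), 131--154.

\bibitem{Conwell1910}
G.~M.~Conwell,
The 3-space $PG(3,2)$ and its group,
\emph{Ann. of Math.} (2) 11 (1910), 60--76.

\bibitem{Geelen2026}
J.~Geelen,
OpenAI's proof of the Cycle Double Cover Theorem,
arXiv:2607.15399, 2026.

\bibitem{HalmosVaughan1950}
P.~R.~Halmos and H.~E.~Vaughan,
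The marriage problem,
\emph{Amer. J. Math.} 72 (1950), 214--215.

\bibitem{HusekSamal2026}
R.~Hu\v{s}ek and R.~\v{S}\'amal,
Exponentially many circuit double covers,
arXiv:2607.24724, 2026.

\bibitem{Jaeger1979}
F.~Jaeger,
Flows and generalized coloring theorems in graphs,
\emph{J. Combin. Theory Ser. B} 26 (1979), 205--216.

\bibitem{Jaeger1985}
F.~Jaeger,
A survey of the cycle double cover conjecture,
\emph{Ann. Discrete Math.} 27 (1985), 1--12.

\bibitem{Jaeger1988}
F.~Jaeger,
Nowhere-zero flow problems,
in \emph{Selected Topics in Graph Theory 3}, Academic Press, 1988, 71--95.

\bibitem{Kilpatrick1975}
P.~A.~Kilpatrick,
\emph{Tutte's first colour-cycle conjecture},
thesis, University of Cape Town, 1975.

\bibitem{Kintali2026}
S.~Kintali,
Three-bit flows and cycle covers. Part I,
arXiv:2607.14140, 2026.

\bibitem{OpenAI2026}
OpenAI,
A proof of the cycle double cover conjecture, July 2026,
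\url{https://cdn.openai.com/pdf/04d1d1e4-bc75-476a-97cf-49055cd98d31/cdc_proof.pdf}.

\bibitem{Oum2026}
S.~Oum,
A proof of the cycle double cover conjecture by OpenAI: An exposition,
arXiv:2607.16356, 2026.

\bibitem{Rado1942}
R.~Rado,
A theorem on independence relations,
\emph{Quart. J. Math. Oxford} 13 (1942), 83--89.

\bibitem{Seymour1979}
P.~D.~Seymour,
Sums of circuits,
in \emph{Graph Theory and Related Topics}, Academic Press, 1979, 341--355.

\bibitem{Szekeres1973}
G.~Szekeres,
Polyhedral decompositions of cubic graphs,
\emph{Bull. Austral. Math. Soc.} 8 (1973), 367--387.

\end{thebibliography}

\end{document}
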